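# A short proof of the truncation theorem for contact defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Sandstede proved that a reversible contact defect of a reaction-diffusion system persists, uniquely up to time translation, on large intervals with Neumann boundary conditions. We give a simpler proof. An explicit approximate solution already satisfies the boundary conditions, and one contraction corrects it. The linear estimate follows by compactness. Uniqueness follows by examining the maximum of a weighted difference of two solutions.

## 1. The theorem

Consider
$$\omega u_\tau=Du_{xx}+f(u),\qquad \tau\in S^1=\mathbb R/2\pi\mathbb Z,\quad u\in\mathbb R^d,\tag{1}$$
with $f$ smooth and $D$ positive and diagonal. In terms of the state $\mathbf u(x)=(u,u_x)(x,\cdot)$, this is an ill-posed evolution equation in $x$ on $X=H^{1/2}\times L^2$, with domain $Y=H^1\times H^{1/2}$. Write $T_\theta$ for the shift $\tau\mapsto\tau+\theta$, and $\Gamma(A)=\bigcup_\theta T_\theta A$.

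Let $p(\tau)$ be a nonconstant, $x$-independent solution with frequency $\omega_d\ne0$, and put $\mathbf p=(p,0)$. Let $u_d$ be a contact defect. Thus $u_d$ is a bounded solution on $\mathbb R\times S^1$ with frequency $\omega_d$, whose state approaches $\Gamma(\mathbf p)$ as $x\to\pm\infty$. The hypotheses of [1] are the following.

- **(H1)** $\mathbf u_d$ lies in the center-stable manifold $W^{cs}$ of $\Gamma(\mathbf p)$, but not in its strong stable manifold.
- **(H2)** Let $B=D^{-1}(\omega_d\partial_\tau-f'(p))$. Zero is an eigenvalue of $\begin{pmatrix}0&1\\B&0\end{pmatrix}$ of algebraic multiplicity two. The remaining spectrum is bounded away from $i\mathbb R$.
- **(H3)** $u_d(-x,\tau)=u_d(x,\tau+\sigma)$, where $\sigma\in\{0,\pi\}$. We call any function with this property *symmetric*.
- **(H4)** The tangent spaces of $W^{cs}$ and $W^{cu}$ at $\mathbf u_d(0)$ sum to $X$.
- **(H5)** $\Gamma(\mathbf p)$ undergoes a nondegenerate saddle-node bifurcation. That is, $ab\neq0$ in the reduced equation $\theta'=y$, $y'=a(\omega-\omega_d)+by^2+\cdots$ on the center manifold.

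In the notation of [1], symmetric means $\mathcal R_\sigma$-reversible, and the Neumann condition is $\mathbf u\in\operatorname{Fix}\mathcal R_0$. Let $M=\Gamma(\mathbf u_d(\mathbb R))\cup\Gamma(\mathbf p)$. This compact set is the closure of the translates of the defect.

**Theorem.** *Assume (H1)–(H5) and fix any $K>\sup|u_d|$. There are $\widehat L,C,\delta>0$ and a $C^2$ function $\epsilon_*:[\widehat L,\infty)\to(0,\infty)$ with*
$$\epsilon_*(L)=\frac{\pi}{2L}+O(L^{-2}),\qquad \epsilon_*'(L)=-\frac{\pi}{2L^2}+O(L^{-3}),\tag{2}$$
*such that the following holds for $L\ge\widehat L$ and $\omega=\omega_d+\epsilon_*(L)^2/(ab)$.*

***Existence.*** *Equation (1) has a symmetric solution $u_L$ on $[-L,L]$ with $\partial_xu_L(\pm L)=0$. For $|x|\le L$,*
$$\operatorname{dist}_Y(\mathbf u_L(x),M)\le CL^{-2},\tag{3a}$$
$$\operatorname{dist}_{H^1}\big(u_L(x),\Gamma(u_d(x))\big)\le CL^{-2},\tag{3b}$$
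$$\operatorname{dist}_Y\big(\mathbf u_L(x),\Gamma(\mathbf u_d(x))\big)\le C(1+|x|)L^{-2}.\tag{3c}$$

***Uniqueness.*** *Let $\tilde u$ be a symmetric Neumann solution on $[-L,L]$ with the same $\omega$ and with $|\tilde u|\le K$. Suppose that, in $L^2\times L^2$, every $\tilde{\mathbf u}(x)$ is within $\delta$ of $M$, and $\tilde{\mathbf u}(0)$ is within $\delta$ of $\Gamma(\mathbf u_d(0))$. Then $\tilde u=T_\theta u_L$ for some $\theta$.*

### Relation to the printed statement

This is Theorem 1.4 of [1], with the following points made precise.

1. **Constants.** In [1] the reduced equation is rescaled to $a=b=1$. The constant printed there as $2/\pi$ is a misprint for $\pi/2$, the value computed in Lemma 2.1 and Corollary 3.6 of that paper.
2. **Distance.** The bound $C/L^2$ is explained in [1, §4] as a distance between invariant tori, which is (3a). At equal $x$ it holds for $u$, by (3b). It cannot hold at equal $x$ for $u_x$, because $\partial_xu_L(L)=0$ while $\partial_xu_d(L)$ has exact order $1/L$, by (5) below.
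3. **Centering.** The condition on $\tilde{\mathbf u}(0)$ is automatic if solutions are compared at equal $x$. Otherwise it is necessary. For $\sigma=0$, the periodic extension of $u_L$, shifted by $L$, is a second symmetric Neumann solution with the same orbit.
4. **The bound $K$.** For suitable $K$, this bound follows from closeness to $M$ in $Y$. It also follows from closeness in $X$ whenever $f$ acts continuously from $H^{1/2}$ to $L^2$, as it must for nonlinear analysis in $X$. Indeed, $f(\tilde u)$ is then bounded in $L^2_{\rm loc}$, so $\tilde u$ is bounded in $W^{2,1}_{2,\rm loc}\subset L^\infty_{\rm loc}$ [8].

### Previous proofs and what is new

Ivanov [2] proved the result for Galerkin approximations, using persistence of invariant manifolds. The only proof for (1) that I know of is that of Ivanov and Sandstede [1], by Lin's method. The contribution here is a simpler proof, which uses none of their lemmas.

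| Step | In [1] | Here |
|---|---|---|
| Passage time | Finitely smooth normal form theorem and partial fractions | Taylor expansion under an integral |
| Linear theory | Exponential trichotomies and their roughness | Compactness |
| Construction | Push-forward of $\operatorname{Fix}\mathcal R$, parameter-dependent stable fibers, three fixed-point arguments, matching in five unknowns | An explicit approximate solution and one contraction |
| Uniqueness | Inherited from the fixed-point constructions | A direct argument, in a neighborhood of size independent of $L$ |

The idea that the saddle-node passage time selects the frequency is from [1, 2]. Writing a solution as an exact far field plus a localized correction is the far-field/core decomposition of [5, 6]. Proving uniform invertibility by contradiction in weighted spaces is standard in gluing theory; see [7].

## 2. Background

The hypotheses refer to invariant manifolds constructed in [3, Theorem 5.1] and [4, §8]. We use only the following three basic properties of these manifolds, which [1] also takes as given. Put $\nu=ab(\omega-\omega_d)$ and $z=-by$.

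**(B1) The reversible center manifold.** There are $C^6$ functions $P(\tau,z,\nu)$ and $g(z,\nu)$, defined for small $(z,\nu)$ and even in $z$, with $P(\cdot,0,0)=p$ and $g=\nu+z^2+O(\nu^2+z^4)$. Each solution of
$$\theta'=-z/b,\qquad z'=-g(z,\nu)\tag{4}$$
gives a solution $c(x,\tau)=P(\tau+\theta(x),z(x),\nu)$ of (1).

**(B2) The meaning of (H1).** For $\nu=0$ there is such a solution $c_0$, defined for large $x$, with $r:=u_d-c_0=O(e^{-\kappa x})$ for some $\kappa>0$. Its coordinates $(\theta_0,z_0)$ satisfy $0\ne z_0(x)\to0$.

**(B3) The tangent spaces in (H4).** Put $\mathcal L_d=\partial_x^2-D^{-1}(\omega_d\partial_\tau-f'(u_d))$. Every tangent vector to $W^{cs}$ at $\mathbf u_d(0)$ is the initial state of a solution of $\mathcal L_dv=0$ on $x\ge0$ that is continuous in $X$ and grows more slowly than any exponential. The same holds for $W^{cu}$ on $x\le0$.

Since $D$ is diagonal, the interior estimates for the scalar heat equation [8] apply to (1) and its linearizations. Bounded solutions therefore have bounded derivatives, and exponential bounds, such as the one on $r$, pass to derivatives. *Local convergence* means convergence in $C^{2,1}$ on compact sets. We pass to subsequences without comment. We write $|w(x)|=\max_\tau|w(x,\tau)|$, and $\langle\cdot,\cdot\rangle$ for the product in $L^2(S^1)$.

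By (4), $(1/z_0)'\to1$. Hence $z_0\sim1/x$ and $\theta_0$ diverges. As $x\to\infty$, it follows that
$$\|\partial_\tau u_d(x)\|_{L^2}\to\|p'\|_{L^2},\qquad x\|\partial_xu_d(x)\|_{L^2}\to\frac{\|p'\|_{L^2}}{|b|},\qquad u_d(x,\cdot)\text{ has no limit.}\tag{5}$$

Decrease $\kappa$ so that it is smaller than the spectral gap in (H2), and put $\eta=\kappa/2$. We need two standard linear facts, whose proofs are recalled in the appendix.

**(UC) Unique continuation.** If $|w_{xx}\pm\omega D^{-1}w_\tau|\le C|w|$ pointwise, for one choice of sign, and $w=w_x=0$ at one value of $x$, then $w\equiv0$.

**(Li) Liouville property.** There is $\psi\in\ker B^*$ with $\langle\psi,p'\rangle=1$. Every solution of $v_{xx}=Bv$ on $\mathbb R$ with $|v(x)|\le Ce^{\eta|x|}$ has the form $(\lambda_0+\lambda_1x)p'$. The same holds for $B^*$, with $\psi$ in place of $p'$.

## 3. The approximate solution

Fix a large $x_0\ge2$ and put $z_*=z_0(x_0)$. For small $\nu=\epsilon^2>0$, let $(\theta_\nu,z_\nu)$ solve (4) with the same value at $x_0$ as $(\theta_0,z_0)$. Let $c_\nu$ be the corresponding solution of (1). The coordinate $z_\nu$ reaches zero at
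$$\ell=x_0+\int_0^{z_*}\frac{dz}{g(z,\epsilon^2)}.$$
Because $P$ and $g$ are even in $z$, the solution $c_\nu$ is even about $x=\ell$.

Put $\varrho=\epsilon^2+z^2$. Evenness and Taylor's formula give
$$g=\varrho(1+O(\varrho)),\qquad \partial_\nu g=1+O(\varrho),\qquad \partial_zg=2z(1+O(\varrho)).$$
Thus $1/g=\varrho^{-1}+O(1)$ and $\partial_\nu g/g^2=\varrho^{-2}+O(\varrho^{-1})$. Integrating,
$$\ell=\frac{\pi}{2\epsilon}+O(1),\qquad \frac{d\ell}{d\epsilon}=-2\epsilon\Big(\frac{\pi}{4\epsilon^3}+O(\epsilon^{-1})\Big)=-\frac{\pi}{2\epsilon^2}+O(1).$$
We may therefore use large $\ell$ as the parameter. The inverse function is $C^6$, and
$$\epsilon(\ell)=\frac{\pi}{2\ell}+O(\ell^{-2}),\qquad \epsilon'(\ell)=-\frac{\pi}{2\ell^2}+O(\ell^{-3}).\tag{6}$$
In particular, $\nu\asymp\ell^{-2}$ and $d\nu/d\ell=O(\ell^{-3})$. From now on, constants are independent of $\ell$.

On $[x_0,\ell]$ we have $0\le z_\nu\le z_0\le C/x$. Also $(\partial_\nu z_\nu)'=-\partial_zg\,\partial_\nu z_\nu-\partial_\nu g$, with $\partial_zg\ge0$. Hence
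$$|\partial_\nu z_\nu|\le Cx,\qquad|\partial_\nu\theta_\nu|\le Cx^2.\tag{7}$$
These bounds hold on the same interval for all smaller $\nu\geq0$.

Call a function on $\mathbb R\times S^1$ *admissible* if it is symmetric and even about $x=\ell$. Such a function is $4\ell$-periodic. By reflection, admissible solutions of (1) are the same as symmetric Neumann solutions on $[-\ell,\ell]$.

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Put $q=c_\nu-c_0$ and
$$U=u_d+\zeta(x-x_0)\,q-\zeta(x-\ell+2)\,r,\qquad0\le x\le\ell.$$
This equals $u_d$ on $[0,x_0]$ and $c_\nu$ on $[\ell-1,\ell]$, so it extends to a smooth admissible function. As $\ell\to\infty$, $U\to u_d$ locally. Since $0\le z_\nu\le C/x$, we also have, along a subsequence,
$$x_n\to\infty,\ \ x_n\le\ell_n\quad\Longrightarrow\quad U(x_n+\cdot)\to T_\theta p\ \text{ locally, for some }\theta.\tag{8}$$

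**Lemma 1.** *Let $E=U_{xx}-D^{-1}(\omega U_\tau-f(U))$. Write $\partial^j$ for any derivative of order $j$ in $(x,\tau)$. For $i\in\{0,1\}$ and $0\le x\le\ell$,*
$$|\partial_\ell^i\partial^jU|\le C\quad(j\le4),\qquad|\partial_\ell^i\partial^jE|\le C\ell^{-2}e^{-\eta x}\quad(j\le2).$$

*Proof.* For $j\le4$, $\partial^jc_\nu$ is a $C^1$ function of $(\tau+\theta_\nu,z_\nu,\nu)$. So (7) gives $|\partial_\ell^i\partial^jq|\le C\ell^{-2}x^2$. This proves the bound on $U$. It also proves the bound on $E$ for $x\le x_0+1$, because $u_d$ solves (1) and $\omega-\omega_d=\nu/(ab)$.

For $x\ge\ell-2$, $U$ differs from the exact solution $c_\nu$ by $O(e^{-\kappa\ell})$, together with its derivatives. This suffices there.

In between, $U=c_0+q+r$. The equations for $c_0$, $c_0+q$ and $c_0+r$ give
$$DE=(\omega_d-\omega)r_\tau+\int_0^1\!\!\int_0^1f''(c_0+sq+tr)[q,r]\,ds\,dt.$$
This expression and the required derivatives are $O(\ell^{-2}x^2e^{-\kappa x})$. ∎

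## 4. The linear problem

Fix $\alpha=1/2$. For $k=0,2$, let $\mathcal C^k_\ell$ be the space of admissible functions with the weighted parabolic Hölder norm
$$\|w\|_k=\sup_{0\le x\le\ell}e^{\eta x}\|w\|_{C^{k+\alpha,(k+\alpha)/2}([x-1,x+1]\times S^1)}.$$
Define
$$\mathcal L=\partial_x^2-D^{-1}(\omega\partial_\tau-f'(U)),\qquad\Lambda w=e^{\eta\ell}\langle w(\ell),U_\tau(\ell)\rangle.$$
Both $\mathcal L$ and its formal adjoint $\mathcal L^*$ are Fredholm of index zero from $\mathcal C^2_\ell$ to $\mathcal C^0_\ell$. Indeed, they are compact perturbations of $\partial_x^2\mp\omega D^{-1}\partial_\tau-1$, which are invertible on the torus and commute with the reflections.

The next lemma says that an approximate kernel element cannot escape from the core.

**Lemma 2.** *Let $\ell_n\to\infty$ and $\|w_n\|_2\le1$. Suppose that $\|\mathcal Lw_n\|_0+|\Lambda w_n|\to0$ and that $w_n\to0$ locally. Then $\|w_n\|_2\to0$. The same holds with $\mathcal L^*$ in place of $\mathcal L$.*

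*Proof.* By the interior Schauder estimate, it suffices to show that $\max_{[0,\ell_n]}e^{\eta x}|w_n(x)|\to0$. Suppose these maxima stay away from zero. They are then attained at points $x_n\to\infty$.

The functions $e^{\eta x_n}w_n(x_n+\cdot)$ converge locally to some $v\ne0$. By (8), after a time shift, $v_{xx}=Bv$. There are two cases.

- If $\ell_n-x_n\to\infty$, then $|v(x)|\le e^{-\eta x}$ on $\mathbb R$. By (Li), $v=0$.
- If $\ell_n-x_n\to x_*<\infty$, then $v$ is even about $x_*$ and $|v(x)|\le Ce^{\eta|x|}$. By (Li), $v=\lambda p'$. Since $\Lambda w_n\to0$, we have $\langle v(x_*),p'\rangle=0$, so $v=0$.

Both cases are contradictions. For $\mathcal L^*$, the second case gives $v=\lambda\psi$, and we use $\langle\psi,p'\rangle=1$. ∎

Fix a smooth odd function $\chi$ with $\chi=1$ on $[1,\infty)$ and $\chi'>0$ on $(-1,1)$. When working in $\mathcal C^k_\ell$, we extend symmetric functions supported in $|x|\le1$ admissibly. This applies in particular to $\chi'$.

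We now translate (H4) into a statement about the kernel.

**Lemma 3.** *Every symmetric solution of $\mathcal L_dv=0$ on $\mathbb R$ with $|v(x)|\le Ce^{\eta|x|/2}$ is a multiple of $\partial_\tau u_d$.*

*Proof.* Otherwise there is a two-dimensional space $V$ of such solutions. Fix a norm on $V$. The map
$$\mathcal C^2_\ell\times V\to\mathcal C^0_\ell\times\mathbb R,\qquad(\Psi,v)\mapsto(\mathcal L^*\Psi-\chi'v,\ \Lambda\Psi)$$
has index one. It therefore has a kernel element with $\|\Psi_\ell\|_2+\|v_\ell\|=1$.

As $\ell\to\infty$, we obtain a local limit $(\Psi,v)$ with $\mathcal L_d^*\Psi=\chi'v$ and $|\Psi|+|\Psi_x|\le Ce^{-\eta|x|}$. Integration by parts gives
$$\int_{\mathbb R}\chi'\langle v,v\rangle\,dx=\int_{\mathbb R}\langle\Psi,\mathcal L_dv\rangle\,dx=0.$$
By (UC), $v=0$. Hence $\mathcal L_d^*\Psi=0$.

For each solution $\phi$ in (B3), the Wronskian $\langle\Psi,\phi_x\rangle-\langle\Psi_x,\phi\rangle$ is constant and tends to zero at infinity. By (H4), its vanishing at $x=0$ forces $\Psi(0)=\Psi_x(0)=0$. So $\Psi=0$ by (UC). Lemma 2 now gives $\|\Psi_\ell\|_2\to0$, contradicting the normalization. ∎

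Put $h=\mathcal L_d(\chi\,\partial_xu_d)=2\chi'\partial_x^2u_d+\chi''\partial_xu_d$. This function is symmetric and supported in $|x|\le1$.

**Lemma 4.** *For large $\ell$, the operator*
$$A_\ell:\mathcal C^2_\ell\times\mathbb R\to\mathcal C^0_\ell\times\mathbb R,\qquad A_\ell(w,\xi)=(\mathcal Lw-\xi h,\ \Lambda w)$$
*is invertible, and its inverse is bounded uniformly in $\ell$.*

*Proof.* The index is zero. So if the claim fails, there are $\ell_n\to\infty$ and unit vectors $(w_n,\xi_n)$ whose images tend to zero. Let $(w,\xi)$ be a local limit.

Then $w-\xi\chi\,\partial_xu_d$ is a bounded symmetric element of $\ker\mathcal L_d$. By Lemma 3,
$$w=\xi\chi\,\partial_xu_d+\lambda\,\partial_\tau u_d.$$
Since $w$ decays exponentially, (5) gives first $\lambda=0$ and then $\xi=0$. Thus $w=0$, and Lemma 2 gives $\|w_n\|_2\to0$. This is a contradiction. ∎

## 5. Proof of the theorem

### Existence

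We correct $U$ by a function $w$, and we stretch the core by the change of variable $x\mapsto x+\xi\chi(x)$. With $u=U+w$, define
$$\Phi(w,\xi)=\left(\Big(\frac{1}{1+\xi\chi'}\,\partial_x\Big)^2u-D^{-1}(\omega u_\tau-f(u)),\ \ \Lambda w\right).$$
This is a smooth map from a neighborhood of zero in $\mathcal C^2_\ell\times\mathbb R$ to $\mathcal C^0_\ell\times\mathbb R$. It has three properties.

- $\Phi(0)=(E,0)$ has norm $O(\ell^{-2})$, by Lemma 1.
- $\Phi'(0)=A_\ell$, because $U=u_d$ on $[-1,1]$.
- $\Phi''$ is uniformly bounded on a ball of fixed radius. This holds because the weight is at least one and $\xi$ acts only in the core.

By Lemma 4, for large $\ell$ the map $\mathrm{id}-A_\ell^{-1}\Phi$ is a contraction of a small ball whose radius is independent of $\ell$. So $\Phi$ has exactly one zero in that ball, and
$$\|w\|_2+|\xi|\le C\ell^{-2}.\tag{9}$$
Set $L=\ell+\xi$ and
$$u_L(x+\xi\chi(x),\tau)=(U+w)(x,\tau),\qquad|x|\le\ell.$$
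Then $u_L$ is a symmetric Neumann solution of (1) on $[-L,L]$.

### Dependence on $L$

Fix a large $\ell_0$. For $\ell$ near $\ell_0$, the substitution $x\mapsto\ell x/\ell_0$ turns $\Phi$ into a map $\widehat\Phi(w,\xi,\ell)$ on the fixed space $\mathcal C^2_{\ell_0}\times\mathbb R$. This map is jointly $C^2$, since $U$ is $C^6$ in $(x,\tau,\ell)$. The implicit function theorem and uniqueness in the ball show that $\xi(\ell)$ is $C^2$.

At $\ell=\ell_0$, differentiating a rescaled function in $\ell$ amounts to applying $\partial_\ell+(x/\ell)\partial_x$. By Lemma 1, this derivative of $U$ is bounded in $C^3$, and this derivative of $E$ is $O(\ell^{-2})$ in $\mathcal C^0_\ell$. Hence, by (9),
$$\|\partial_\ell\widehat\Phi(w,\xi,\ell)\|\le\|\partial_\ell\widehat\Phi(0,0,\ell)\|+C(\|w\|_2+|\xi|)\le C\ell^{-2}.$$
Since $\Phi'(w,\xi)=A_\ell+O(\ell^{-2})$ has a uniformly bounded inverse, $\xi'(\ell)=O(\ell^{-2})$.

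Thus $L=\ell+\xi(\ell)$ has a $C^2$ inverse for large $L$, with $\ell(L)=L+O(L^{-2})$ and $\ell'(L)=1+O(L^{-2})$. Put $\epsilon_*(L)=\epsilon(\ell(L))$. Then (2) follows from (6).

### Distance to the defect

The norm $\|w\|_2$ controls $(w,w_x)(x)$ in $C^1\times C^{3/4}\subset Y$. By (9) and symmetry, it suffices to prove (3a)–(3c) for $U$ on $[0,\ell)$. For $x\le x_0+1$ we have $\mathbf U(x)=\mathbf u_d(x)+O(\nu)$, as required.

Let $x\ge x_0+1$. Write $\mathbf c_\nu=T_{\theta_\nu}\mathbf P(z_\nu,\nu)$, where $\mathbf P=(P,-zP_\tau/b-gP_z)$. For $s\ge x$, put $\vartheta=\theta_\nu(x)-\theta_0(s)$. By (7), $|\vartheta|\le C(\nu x^2+s-x)$. Estimating the center-manifold part and $\mathbf r(x)-T_\vartheta\mathbf r(s)$ separately gives
$$\|\mathbf U(x)-T_\vartheta\mathbf u_d(s)\|_Y\le C\Big(\nu+|z_\nu(x)-z_0(s)|+e^{-\kappa x}\min\{1,\ \nu x^2+s-x\}\Big).\tag{10}$$

First take $s=x$. The middle term is $O(\nu x)$ by (7), which proves (3c). For the first component, that term gains a factor $z_0(x)\le C/x$, because $P_z=O(z)$. This proves (3b).

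For (3a), choose $s$ with $z_0(s)=z_\nu(x)$. If $x\ge\sqrt\ell$, the last term in (10) is at most $e^{-\kappa\sqrt\ell}=O(\nu)$. If $x\le\sqrt\ell$, then (7) gives $z_\nu(x)\ge z_0(x)/2$. Since $(1/z_0)'\ge1/2$,
$$s-x\le2\Big(\frac1{z_\nu(x)}-\frac1{z_0(x)}\Big)\le C\nu x^3.$$
So the last term is again $O(\nu)$.

### Uniqueness

Suppose uniqueness fails for every choice of $\delta$ and $\widehat L$. Then there are $L_n\to\infty$, $\delta_n\to0$ and solutions $\tilde u_n$ as in the theorem that are not time translates of $u_n:=u_{L_n}$. Extend both to $\mathbb R$ by reflection. By (9), $u_n\to u_d$ locally, and $u_n$ has property (8).

Any local limit of translates of $\tilde u_n$ solves (1) with $\omega=\omega_d$ and has its states in $M$. By (UC), it is a translate of $p$ or of $u_d$. In the same way, every local limit of $\tilde u_n$ itself is a time translate of $u_d$.

Shift $\tilde u_n$ in time to minimize its distance to $u_n$ in $L^2([-1,1]\times S^1)$. Then $\tilde u_n\to u_d$ locally, and $w_n=\tilde u_n-u_n\not\equiv0$ satisfies
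$$\int_{-1}^1\langle w_n,\partial_\tau\tilde u_n\rangle\,dx=0.\tag{11}$$
It solves the linear equation
$$\partial_x^2w_n=D^{-1}(\omega_n\partial_\tau-Q_n)w_n,\qquad Q_n=\int_0^1f'(u_n+tw_n)\,dt.$$

Let $x_n$ maximize $e^{-\eta x/2}|w_n(x)|$ on $[0,L_n]$, and put $m_n=|w_n(x_n)|>0$. The reflection symmetries give
$$|w_n(x)|\le m_ne^{\eta(|x|-x_n)/2}\qquad\text{for all }x\in\mathbb R.\tag{12}$$
The sequence $m_n$ is bounded, so three cases remain.

1. **$x_n$ is bounded.** Then $w_n/m_n$ converges locally to a nonzero symmetric solution of $\mathcal L_dv=0$ with $|v(x)|\le e^{\eta|x|/2}$. By Lemma 3, $v=\lambda\,\partial_\tau u_d$. By (11) and (UC), $\lambda=0$, a contradiction.

2. **$x_n\to\infty$ and $m_n\to0$.** By (8), after a time shift, $w_n(x_n+\cdot)/m_n$ converges locally to a nonzero solution of $v_{xx}=Bv$. By (12), $|v(x)|\le e^{\eta x/2}$ on $\mathbb R$. This contradicts (Li).

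3. **$x_n\to\infty$ and $m_n\to m>0$.** Then $u_n(x_n+\cdot)\to T_\theta p$, while $\tilde u_n(x_n+\cdot)$ has a local limit $\tilde u\ne T_\theta p$. By (12), $\tilde u(x)\to T_\theta p$ as $x\to-\infty$. But $\tilde u$ is a translate of $p$ or of $u_d$. The former is independent of $x$. The latter has no limit as $x\to-\infty$, by (5) and symmetry. Both are impossible.

This proves the theorem. ∎

## Appendix: the two standard linear facts

**Proof of (UC).** This is Carleman's argument. Assume $w=w_x=0$ at $x=0$. Fix $R>1$ and let $W=e^{s(x-R)^2/2}$ with $s>0$. For $\lambda\in\mathbb C$, the operator $N=W(\partial_x-\lambda)W^{-1}$ satisfies $N^*N-NN^*=2s$. Hence $\|N\phi\|_{L^2}^2\ge2s\|\phi\|_{L^2}^2$ for compactly supported $\phi\in H^1$.

On each Fourier mode of each component, $\partial_x^2\pm\omega D^{-1}\partial_\tau$ factors as $(\partial_x-\lambda)(\partial_x+\lambda)$. For $v$ compactly supported in $x$, we obtain
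$$2s\|Wv\|_{L^2}\le\|W(\partial_x^2\pm\omega D^{-1}\partial_\tau)v\|_{L^2}.$$
Let $v$ be $w$, replaced by zero for $x<0$ and cut off smoothly within $[R-1,R]$. Then $(2s-C)\|Wv\|_{L^2}\le C_Re^{s/2}$. Since $W\ge e^{s/2}$ on $[0,R-1]$, letting $s\to\infty$ gives $w=0$ there. The number $R$ is arbitrary, and $x<0$ is treated in the same way. ∎

**Proof of (Li).** The operator $B$ has compact resolvent on $L^2(S^1)$, and the square of the matrix in (H2) is $\operatorname{diag}(B,B)$. So zero is an algebraically simple eigenvalue of $B$, with eigenvector $p'$. This gives $\psi$. Moreover, $\lambda^2-B$ is invertible for $\lambda\ne0$ with $|\operatorname{Re}\lambda|\le\kappa$.

The function $\langle\psi,v(x)\rangle$ is affine. After subtracting $\langle\psi,v\rangle p'$, we may assume $v(x)\in\psi^\perp$. On $\psi^\perp$, the operator $(\lambda^2-B)^{-1}$ is holomorphic throughout the strip $|\operatorname{Re}\lambda|\le\kappa$. It is $O(|\lambda|^{-2})$ at infinity, because $B$ is a bounded perturbation of a skew-adjoint operator.

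Shifting the contour in the inverse Fourier transform gives a fundamental solution $G$ of $\partial_x^2-B$ on $\psi^\perp$ with $\|G(x)\|\le Ce^{-\kappa|x|}$. Let $\phi(x)=\zeta(R+1-|x|)$. At each fixed $x$,
$$\phi v=G*(\phi''v+2\phi'v_x)=O(e^{(\eta-\kappa)R}).$$
Letting $R\to\infty$ gives $v=0$. The proof for $B^*$ is identical. ∎
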